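\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\swap}{\mathsf{swap}}

\begin{document}

\title{Updating Zigzag Barcodes in Sublinear and Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eight local operations suffice to turn any zigzag filtration into any other. For a filtration of length $m$, the best known algorithms update the barcode in $O(m)$ time when two consecutive additions or two consecutive deletions are switched, and in $O(m^2)$ time when the filtration is expanded or contracted. We lower these bounds to $O(m^{0.572})$ and $O(m^{1.572})$, while the remaining two switches still take constant time. The new bounds are deterministic, hold in the worst case, and apply to complexes of any dimension. As a special case, a transposition in an ordinary filtration can be handled in sublinear time. Our algorithm postpones the column additions of the vineyard algorithm and replays them in an order that allows fast matrix multiplication.
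\end{abstract}

\section{Introduction}

When a filtration changes slightly, one would like to repair its barcode instead of computing it again. Cohen-Steiner et al.~\cite{CEM06} showed how to do so in $O(m)$ time when two consecutive simplices of a filtration of length $m$ are transposed. Dey and Hou~\cite{DH21} carried this over to zigzag filtrations, in which simplices are deleted as well as added. They gave eight operations that connect any two such filtrations: four switches, two expansions, and two contractions. Two of their updates take cubic time. This was later reduced to $O(m^2)$~\cite{DH24}, and Dey et al.~\cite{DHM26} recently obtained the same bounds for a matrix decomposition from which representatives can be extracted. The zigzag case thus costs what the ordinary case costs, namely $O(m)$ for a transposition and $O(m^2)$ for an insertion or removal. To our knowledge, these worst-case bounds have been beaten only for special inputs such as graphs~\cite{DHP23} and time series~\cite{CEHO24}. Other update schemes for ordinary filtrations appear in~\cite{CGLNR26,GL23,LN21,PP21}.

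The general algorithms store their chains explicitly, so a single column addition costs linear time. Algorithms for the inverse and the rank of a dynamic matrix avoid this cost by postponing updates and applying many at once with fast matrix multiplication~\cite{BNS19,San04}. Two things stand in the way of doing the same for barcodes. Every transposition must read an entry of the \emph{current} triangular factor to decide which additions to make. Moreover, the postponed additions come from row swaps and column swaps in an arbitrary interleaving, and their product has no evident structure.

In this paper we overcome both difficulties. Our results, stated in terms of an exponent $\nu<0.572$ that depends on matrix multiplication, are as follows (see Table~\ref{tab:main}):
\begin{itemize}
\item Forward and backward switches take $\Ot(m^{\nu})$ time. Inward and outward switches take $O(1)$ time, as before.
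\item All expansions and contractions take $\Ot(m^{1+\nu})$ time.
\item In an ordinary filtration, a transposition takes $\Ot(m^{\nu})$ time, and inserting or removing a simplex at any position takes $\Ot(m^{1+\nu})$ time.
\end{itemize}

For the first difficulty, we keep diagonal blocks of the triangular factors at all scales, each with its own log of postponed additions. The entry that a transposition needs lies in a small block, whose log is short. For the second, we use the fact that the barcode does not depend on the order in which a batch of updates is executed. We therefore execute batches again, with all column updates first. Each log then consists of a few sequences of operations on neighboring coordinates, and such sequences can be multiplied out quickly. Knowing a batch in advance also lets us place the block boundaries where few swaps cross them.

Several ingredients are borrowed. The conversion to a non-zigzag filtration is from~\cite{DH22}, its behavior under the eight operations was studied in~\cite{DH21,DH24,DHM26}, and our rule for a single swap is a two-sided form of the one in~\cite{CEM06}. Proposition~\ref{prop:gates} uses the block-diagonal-plus-low-rank recursion familiar from quasiseparable matrices~\cite{PS17}; a trade-off of the same form as ours arises for dynamic matrix powers in~\cite{BKP26}. The choice of boundaries is a shifting argument~\cite{HM85}, and the scheduling follows standard dynamization techniques~\cite{BS80,NSW17,Ove83}.

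\section{Preliminaries}

\paragraph{Zigzag barcodes.}
A \emph{zigzag filtration} of length $m$ is a sequence of simplicial complexes
\[\F:\varnothing=K_0\leftrightarrow K_1\leftrightarrow\cdots\leftrightarrow K_m=\varnothing\]
in which each \emph{arrow} $K_i\leftrightarrow K_{i+1}$, said to have index $i$, adds or deletes one simplex. Its homology over $\Z_2$ decomposes into intervals, which form the \emph{barcode}~\cite{CdS10}. An interval $[b,d]$ \emph{pairs} the arrows with indices $b-1$ and $d$, and every arrow lies in exactly one pair. The interval has dimension $p$ if the earlier arrow adds a $p$-simplex, and $p-1$ if it deletes one. We maintain the barcode as a table of pairs together with the index of each arrow, so that any interval can be read in constant time. A simplex in $\F$ has at most $\log_2m$ vertices, because all its faces are added and deleted.

\paragraph{Pivots.}
All matrices are over $\Z_2$, and $\e_i$ denotes a unit vector. Let $\rho(i,j)$ be the rank of the submatrix formed by the first $i$ rows and first $j$ columns of a matrix $M$. We call $(i,j)$ a \emph{pivot} of $M$ if
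\[\rho(i,j)-\rho(i-1,j)-\rho(i,j-1)+\rho(i-1,j-1)=1.\]
Suppose that
\begin{equation}\label{eq:fact}
X^\T MY=P,
\end{equation}
where $X,Y$ are upper unitriangular and $P$ is a permutation matrix. Multiplying by $X^\T$ and $Y$ preserves every $\rho(i,j)$, so the pivots of $M$ are the ones of $P$.

\paragraph{Matrix multiplication.}
We call a constant $\nu\in[1/2,1)$ \emph{admissible} if, for $\lambda=\lceil N^\nu\rceil$, an $N\times\lambda$ matrix can be multiplied by a $\lambda\times\lambda$ matrix in $O(\lambda^3)$ time. Cutting the first matrix into squares shows that every $\nu\in(1/(4-\omega),1)$ is admissible, where $\omega$ is the matrix multiplication exponent over $\Z_2$. The bound $\omega\le 9/4$, proved over $\mathbb{C}$ in~\cite{OAI26} and over every field in~\cite[Theorem~1.1]{ABZ26}, gives $\nu=0.5715>4/7$. The earlier bounds $\omega(1,1.5,1)<2.795$ and $\omega(1,2,1)<3.251$ of~\cite{ADVXXZ25} already give $\nu=0.5799$ by convexity.

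Two $N\times N$ matrices can be multiplied with $O((N/\lambda)^2)$ products of the admissible shape, in $O(N^2\lambda)$ time. For an invertible $N\times N$ matrix $M$, a factorization~\eqref{eq:fact} exists and can be computed in matrix multiplication time~\cite{DPS17}, as can $X^{-1}$ and $Y^{-1}$. All of this therefore takes $O(N^2\lambda)$ time.

\paragraph{Model.}
We use a word RAM, and $\Ot$ hides polylogarithmic factors. Arrays are stored in binary trees with path copying~\cite{DSST89}. At a logarithmic cost per access, this lets us take a \emph{snapshot} of an array, or of a whole data structure, in constant time, and then modify either copy independently. The two tables representing the barcode are ordinary arrays.

\section{Overview of main results}

\begin{theorem}\label{thm:main}
Let $\nu$ be admissible. There is a deterministic data structure that maintains the barcode of a zigzag filtration of current length $m$, after $\Ot(m^{2+\nu})$ preprocessing, with the following worst-case update times: $O(1)$ for an inward or outward switch, $\Ot(m^\nu)$ for a forward or backward switch, and $\Ot(m^{1+\nu})$ for an expansion or contraction of either kind. In particular, the last two bounds are $O(m^{0.572})$ and $O(m^{1.572})$.
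\end{theorem}

\begin{table}[ht]
\centering
\caption{Worst-case times for updating the barcode; $n\le m$ is the number of distinct simplices}
\label{tab:main}
\begin{tabular}{lcccc}
\toprule
 & inward/outward & forward/backward & inward expansion, & outward expansion,\\
 & switch & switch & contraction & contraction\\
\midrule
\cite{DH21} & $O(1)$ & $O(m)$ & $O(m^2)$ & $O(mn^2)$\\
\cite{DH24,DHM26} & $O(1)$ & $O(m)$ & $O(m^2)$ & $O(m^2)$\\
Theorem~\ref{thm:main} & $O(1)$ & $O(m^{0.572})$ & $O(m^{1.572})$ & $O(m^{1.572})$\\
\bottomrule
\end{tabular}
\end{table}

The theorem concerns barcodes. Unlike~\cite{DH21,DHM26}, we do not maintain representatives. We also measure time in terms of $m$ alone, so the $O(mn^2)$ bound of~\cite{DH21} remains smaller when $n\ll m^{\nu/2}$.

Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to a problem about pivots, which Section~\ref{sec:pivots} solves.

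\subsection{Update operations}

Write $+\sigma$ and $-\sigma$ for arrows adding and deleting $\sigma$. The operations of~\cite{DH21} act on consecutive arrows as follows.

\medskip\noindent
\textbf{Forward switch} replaces $+\sigma,+\tau$ by $+\tau,+\sigma$, where $\sigma\nsubseteq\tau$.

\noindent
\textbf{Backward switch} replaces $-\sigma,-\tau$ by $-\tau,-\sigma$, where $\tau\nsubseteq\sigma$.

\noindent
\textbf{Outward switch} replaces $+\sigma,-\tau$ by $-\tau,+\sigma$, where $\sigma\ne\tau$. \textbf{Inward switch} undoes it.

\noindent
\textbf{Inward expansion} inserts $+\sigma,-\sigma$ at a complex that contains all proper faces of $\sigma$ but not $\sigma$. \textbf{Inward contraction} undoes it.

\noindent
\textbf{Outward expansion} inserts $-\sigma,+\sigma$ at a complex in which $\sigma$ is a maximal simplex. \textbf{Outward contraction} undoes it.

\medskip\noindent
Arrows keep their identity when they are switched.

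\subsection{Ordinary filtrations}

\begin{corollary}
The barcode of an ordinary filtration of $m$ simplices can be maintained in worst-case time $\Ot(m^\nu)$ per transposition, and $\Ot(m^{1+\nu})$ per insertion or removal of a maximal simplex at any valid position.
\end{corollary}
\begin{proof}
Append deletions of all simplices in reverse order. The ordinary barcode is the restriction of the resulting zigzag barcode to the first half. A transposition is a forward switch. An insertion is an inward expansion at the largest complex, followed by $O(m)$ forward switches. For a removal, $O(m)$ forward and backward switches bring the two arrows of the simplex to the middle, where an inward contraction removes them.
\end{proof}

\section{Update algorithms based on pivots}\label{sec:reduction}

\subsection{The matrix of a zigzag filtration}

Let $A_\F$ be the following matrix, whose rows and columns are both labeled by the arrows of $\F$. The columns list the additions in their order in $\F$, and then the deletions in reverse order. The rows are in the opposite order to the columns. A \emph{facet} is a face of codimension one, and vertices have none.
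\begin{itemize}
\item If $f$ adds $\tau$, then column $f$ has a one at the last addition before $f$ of each facet of $\tau$.
\item If $f$ deletes $\tau$, then column $f$ has a one at the last addition of $\tau$ before $f$, and at the first deletion after $f$ of each facet of $\tau$.
\end{itemize}
All other entries are zero, so every column has $O(\log m)$ ones.

\begin{theorem}[\cite{CEM06,DH22}]\label{thm:fzz}
Two arrows $f,f'$ are paired in the barcode of $\F$ if and only if $(f,f')$ or $(f',f)$ is a pivot of $A_\F$.
\end{theorem}

This combines two known facts. First, the \textsc{FastZigzag} conversion~\cite{DH22} builds an ordinary filtration from an apex vertex, one cell for each addition, and one cone for each deletion, in our column order. The apex is unpaired, and the persistence pairs of the other cells are exactly the pairs of $\F$. Deleting the apex from its boundary matrix and reversing the rows gives $A_\F$. Second, the Pairing Uniqueness Lemma~\cite{CEM06} identifies persistence pairs with the pivots of the row-reversed boundary matrix. The apex contributes the last row and a zero column, so deleting it affects no pivot.

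The $k$-th deletion of a simplex comes between its $k$-th and $(k+1)$-st additions. Hence $A_\F$ depends only on the \emph{sequence of additions} and the \emph{sequence of deletions}, and not on how they interleave. It can be computed from them, in sparse form, in $\Ot(m)$ time.

\subsection{A dynamic matrix problem}\label{sec:problem}

Consider an $N\times N$ matrix whose rows and columns carry permanent labels and which is, up to the order of its rows and columns,
\[M=\begin{pmatrix}A&\Id\\ \Id&0\end{pmatrix}.\]
Such a matrix is invertible for every square $A$. We call the rows and columns of $A$ \emph{inner}. We are also given a \emph{catalogue}: a list of $L$ \emph{tokens}, $N\le L=O(N\log N)$, each naming an inner column. There are five kinds of \emph{requests}:
\begin{itemize}
\item A \emph{column swap}, \emph{row swap}, or \emph{catalogue swap} exchanges two consecutive columns, rows, or tokens.
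\item A \emph{column change} adds a vector to the last column, which must be inner. The vector has $O(\log N)$ ones, given by the labels of inner rows.
\item A \emph{row change} adds a vector to the last row, which must be inner. The vector is the sum of the unit vectors named by an interval of the catalogue and $O(\log N)$ further unit vectors of inner columns.
\end{itemize}

\begin{theorem}\label{thm:matrix}
Let $\nu$ be admissible and $\lambda=\lceil N^\nu\rceil$. After $\Ot(N^2\lambda)$ preprocessing, any sequence of at most $N^3$ requests can be served online and deterministically, in worst-case time $\Ot(\lambda)$ per swap and $\Ot(N\lambda)$ per change. Between requests, the pivot in any given row or column can be found in $\Ot(1)$ time.
\end{theorem}

We can add a vector of the permitted form to \emph{any} inner column or row with $O(N)$ swaps and one change: move it to the end, change it, and move it back.

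\subsection{Using the matrix problem for updates}

An \emph{instance} is started from a filtration of length $m_0$. We let $A$ be $A_\F$ padded with $m_0$ \emph{spare} labels having zero rows and columns, so that $N=4m_0$. Between operations, the arrows occupy the first $m$ rows and columns of $M$, ordered as in $A_\F$. The pivots of $M$ in this corner are those of $A_\F$, and they give the barcode.

Each inner column has $\lceil\log_2N\rceil$ tokens. For every arrow $f$ and every facet $\sigma$ of its simplex, one token of $f$ belongs to the \emph{group} $(\sigma,+)$ if $f$ is an addition, and to $(\sigma,-)$ otherwise. Each group is contiguous in the catalogue and is ordered as in $\F$. Unused tokens come last.

\paragraph{Inward/outward switch.}
Neither of the two sequences changes. We exchange the indices of the two arrows and do not notify the instance.

\paragraph{Forward/backward switch.}
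The labeled matrix stays the same, and two consecutive labels are exchanged in each order. We issue a column swap and a row swap, and a catalogue swap in each group containing tokens of both arrows. A swap affects only the pivots in the two swapped columns or rows (see Section~\ref{sec:principles}). So at most four arrows can get new partners, and we look these up.

\paragraph{Inward expansion.}
Let $\F'$ be the new filtration, with new arrows $a'=+\sigma$ and $d'=-\sigma$. We give them spare labels and swap these into place in both orders. No cofacet of $\sigma$ is added or deleted between $a'$ and $d'$, so no old column changes. It remains to add the two new columns of $A_{\F'}$, which are sparse.

\paragraph{Outward expansion.}
Now the new arrows are $d'=-\sigma$ followed by $a'=+\sigma$, and we put their labels into place as before. Let $a$ be the last addition of $\sigma$ before $d'$, and let $d$ be the first deletion of $\sigma$ after $a'$. Let $v^+$ indicate the additions of cofacets of $\sigma$ between $a'$ and $d$. Let $v^-$ indicate the deletions of cofacets of $\sigma$ between $a$ and $d'$. By the definition of $A_\F$, the old columns change in exactly two ways:
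\begin{itemize}
\item In column $d$ and the columns of $v^+$, a one moves from row $a$ to row $a'$.
\item In the columns of $v^-$, a one moves from row $d$ to row $d'$.
\end{itemize}
We therefore add $v^++\e_d$ to rows $a$ and $a'$, add $v^-$ to rows $d$ and $d'$, and add the two new sparse columns. The vectors $v^+$ and $v^-$ may have many ones, but they are intervals of the groups $(\sigma,+)$ and $(\sigma,-)$. So all six changes have the permitted form.

\paragraph{Contractions.}
We add the same vectors as for the reverse expansion. This makes the rows and columns of $a'$ and $d'$ zero, and we swap their labels back among the spare ones.

\medskip
After an expansion or contraction, we move the $O(\log N)$ tokens of $a'$ and $d'$ into or out of their groups by catalogue swaps, and read all pairs again.

\subsection{Time complexity}

A forward or backward switch issues $\Ot(1)$ swaps. An expansion or contraction issues $\Ot(N)$ swaps and at most six changes, and it takes $\Ot(N)$ time to determine them. By Theorem~\ref{thm:matrix}, an instance meets the bounds of Theorem~\ref{thm:main} as long as it has seen at most $m_0^2$ forward or backward switches and at most $m_0/4$ expansions or contractions. Indeed, $m$ then stays in $[m_0/2,3m_0/2]$, spare labels remain available, and there are $\Ot(N^2)\le N^3$ requests once $m_0$ exceeds an absolute constant. Shorter filtrations are handled from scratch in constant time.

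We replace instances by global rebuilding~\cite{Ove83}. When an instance takes charge, at length $m_1$ say, we start its successor from a snapshot of the two sequences. Give weight $1$ to a forward or backward switch and weight $m_1$ to an expansion or contraction. Each such operation is served by the instance in charge and queued for the successor. It also pays for $\Ot(m_1^\nu)$ work on the successor per unit of weight. If the hidden factor is large enough, the successor completes its $\Ot(m_1^{2+\nu})$ preprocessing and empties its queue before the total weight exceeds $m_1^2/100$. It then takes charge.

An instance started at length $m_0$ thus takes charge at a length $m_1\le1.02\,m_0$. Over its life it sees at most $(m_0^2+m_1^2)/100$ switches and $(m_0+m_1)/100$ expansions or contractions, which is within the limits above. This proves Theorem~\ref{thm:main}, given Theorem~\ref{thm:matrix}.

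\section{Maintaining the pivots}\label{sec:pivots}

We now prove Theorem~\ref{thm:matrix}. Matrices in this section are indexed by current positions, and arrays translate between positions and labels. Notice that $\lambda^2\ge N$.

\subsection{Principles of the updates}\label{sec:principles}

We maintain a factorization~\eqref{eq:fact}, storing $P$ explicitly and $X,Y$ implicitly. Let $S_i$ be the permutation matrix exchanging $i$ and $i+1$. Two kinds of \emph{steps} keep $Y$ upper unitriangular, and likewise $X$:
\begin{itemize}
\item $\add(p,q)$, for $p<q$, adds column $p$ to column $q$;
\item $\swap(i)$, allowed when $Y[i,i+1]=0$, replaces $Y$ by $S_iYS_i$.
\end{itemize}
In the product $X^\T MY$, the step $\add(p,q)$ on $Y$ adds column $p$ to column $q$, and the same step on $X$ adds row $p$ to row $q$. A \emph{star} is a set of adds that all have the same $p$ or all have the same $q$. The adds of a star commute.

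\paragraph{Column swap.}
Here $M$ becomes $MS_i$. Let $r$ and $r'$ be the rows of the pivots in columns $i$ and $i+1$. We read $Y[i,i+1]$ and distinguish three cases.
\begin{description}
\item[Case A ($Y{[i,i+1]}=0$):] Apply $\swap(i)$ to $Y$. The product becomes $PS_i$.
\item[Case B ($Y{[i,i+1]}=1$, $r'<r$):] Apply $\add(i,i+1)$ and $\swap(i)$ to $Y$. Columns $i$ and $i+1$ of the product are now $\e_r+\e_{r'}$ and $\e_r$. Applying $\add(r',r)$ to $X$ turns the product into $PS_i$.
\item[Case C ($Y{[i,i+1]}=1$, $r<r'$):] Begin with the same two steps on $Y$. A second $\add(i,i+1)$ on $Y$ makes the two columns $\e_r+\e_{r'}$ and $\e_{r'}$. Applying $\add(r,r')$ to $X$ turns the product into $P$.
\end{description}

\paragraph{Column change.}
Here $M$ becomes $M+u\e_N^\T$. Since the last row of $Y$ is $\e_N^\T$, the product becomes $P+x\e_N^\T$ with $x=X^\T u$. This matrix is invertible, so $x$ vanishes in the pivot row of column $N$. For each $r$ with $x[r]=1$, we apply $\add(p,N)$ to $Y$, where $(r,p)$ is the pivot in row $r$. This is one star, and it restores the product to $P$.

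\medskip
Row swaps and row changes are symmetric, with $X$ and $Y$ exchanged. In particular, a row change by a vector $v$ needs $v^\T Y$.

\subsection{Data structures for the factors}

Let $h=\lceil\log_2(5N^4)\rceil$. We describe the structure for $Y$, and keep an identical one for $X$. All intervals are understood to be intersected with $[1,N]$.

\paragraph{Windows.}
The \emph{scales} are the numbers $g=(h+1)\delta$ for $\delta=1,4,16,\ldots$, ending with the first $g\ge N$, the \emph{top} scale. For each scale $g$ below the top and each integer $k$ with $0\le kg\le N$, there is a \emph{window} with
\[\text{\emph{core} }\ [kg,(k+2)g]\qquad\text{and \emph{extent} }\ E=[(k-1)g,(k+3)g].\]
The top scale has a single window, whose core and extent are $[1,N]$. A position lies in $O(1)$ extents per scale. Any interval $[x,y]$ with $y-x\le g$ lies in a core of scale $g$. So the extent of a window below the top lies in the core of some window of the next scale, which we fix as its \emph{parent}.

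A window represents an upper unitriangular matrix $Z$ indexed by $E$. It will agree with $Y$ near the core, and may be wrong elsewhere. The window stores a \emph{base} $Z_0$, the matrix $Z_0^{-\T}$, and a \emph{log} of the steps applied since the base was formed. A logged star has \emph{size} $g$, and any other entry has size $1$. Let $G$ be the product of the matrices by which the logged steps multiply $Z$ from the right, and let $\Pi$ be the product of the $S_i$ among them. Then
\begin{equation}\label{eq:log}
Z=\Pi^\T Z_0G,\qquad Z^{-\T}=\Pi^\T Z_0^{-\T}G^{-\T}.
\end{equation}
To obtain a row of $Z$ or a column of $Z^{-1}$, we trace its index back through the logged swaps, fetch that row of $Z_0$ or $Z_0^{-\T}$, and push it through the log. We call this a \emph{query}. Its time is $\Ot(g+\text{size of the log})$.

\paragraph{States.}
A \emph{state} consists of the two orders, $P$, the catalogue, the windows of both factors, and the markers of Section~\ref{sec:markers}. In the initial state every window has base $Y[E,E]$ (or $X[E,E]$) and an empty log. Later states are obtained by processing \emph{batches} of consecutive requests.

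\begin{definition}
For $0\le s\le h+1$, a state has \emph{grade} $s$ if it results from at most $h+1-s$ batches and every window satisfies $Z[J,J]=Y[J,J]$ (or $X[J,J]$), where $J$ is its core widened by $s\delta$ on both sides.
\end{definition}

The initial state has every grade. We will use repeatedly that $Z^{-1}[J,J]=(Z[J,J])^{-1}$ for a triangular $Z$ and an interval $J$. In particular, the initial bases and their inverses can be copied from $X^{\pm1}$ and $Y^{\pm1}$ in $\Ot(N^2)$ time.

\subsection{Processing a batch}

\begin{proposition}\label{prop:batch}
Let $0\le s\le h$. Given a state of grade $s+1$ and the next $b\ge1$ requests, $c$ of which are changes, we can compute a state of grade $s$ that reflects these requests in $\Ot((b+cN)\lambda)$ time.
\end{proposition}

We describe the algorithm here and in Section~\ref{sec:markers}, and bound its time in Section~\ref{sec:time}.

\paragraph{Step I: choosing boundaries.}
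For each scale below the top we pick an offset $\theta\in\{0,\ldots,\delta-1\}$. The \emph{active interval} $J$ of a window of $Y$ is its core widened by $s\delta+\theta$ on both sides, and $J\subseteq E$. For the top window, $J=[1,N]$. A swap of columns $i,i+1$ \emph{crosses} a window if exactly one of $i,i+1$ lies in $J$. This requires
\[i+1=kg-s\delta-\theta\qquad\text{or}\qquad i=(k+2)g+s\delta+\theta.\]
For a given $i$, each equation has at most one solution $(k,\theta)$. Hence some $\theta$ gives at most $2b/\delta$ crossings at this scale, and sorting the at most $2b$ solutions finds it in $\Ot(b)$ time. We choose offsets for $X$ in the same way, using the row swaps. Only the offsets are stored, so no window is touched.

As the state has grade $s+1$, we start with $Z[J,J]=Y[J,J]$ in every window of $Y$, and similarly for $X$. We preserve this throughout the batch, so the result has grade $s$.

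\paragraph{Step II: reordering.}
We execute the batch in two \emph{runs}. The \emph{column run} executes the column swaps and column changes in their original order. The \emph{row run} then executes all other requests in their original order. Each change still adds the same labeled vector to the same labeled row or column. So the final matrix, orders, and catalogue are the correct ones. All intermediate matrices have the form of Section~\ref{sec:problem} and are invertible.

\paragraph{Step III: executing the requests.}
We follow Section~\ref{sec:principles}, and describe the column run. The row run is symmetric, apart from its use of the catalogue. The entry $Y[i,i+1]$ is read by querying a window of the smallest scale whose core contains $i$ and $i+1$. The vector $X^\T u$ is obtained by $O(\log N)$ queries to the top window of $X$. Each step on a factor is passed to the windows of that factor, from the top scale down, as follows.
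\begin{itemize}
\item $\add(p,q)$ is logged if $p,q\in E$, and a star is logged with those of its adds that satisfy this. If $p,q\in J$, the add has the same effect on $Z[J,J]$ as on the factor. Otherwise it affects neither of them on $J\times J$: either $q\notin J$, or $p<\min J$ and column $p$ vanishes on the rows in $J$.

\item $\swap(i)$ is logged if $i,i+1\in J$, in which case $Z[i,i+1]=Y[i,i+1]=0$. It is ignored if neither lies in $J$.

\item If $\swap(i)$ crosses with $i+1=\min J$, then $Y[J,J]$ changes only in row $i+1$. The parent has already been updated and its active interval contains $E$, so we get the new row by querying it. We also query row $i+1$ of $Z$. We then log the star of all $\add(i+1,q)$, $q\in J$, for which the two rows differ at $q$. Each of these flips only the entry $(i+1,q)$ of $Z[J,J]$.

\item If $\swap(i)$ crosses with $i=\max J$, then $Y^{-1}[J,J]$ changes only in column $i$. We query the new column from the parent, and column $i$ of $Z^{-1}$. We then log the star of all $\add(p,i)$, $p\in J$, for which the two columns differ at $p$. Such an add adds row $i$ of $Z^{-1}$ to row $p$, so it flips only the entry $(p,i)$ of $Z^{-1}[J,J]$. Hence $Z^{-1}[J,J]=Y^{-1}[J,J]$ holds again, and so does $Z[J,J]=Y[J,J]$.
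\end{itemize}

The windows of $X$ record slightly more during a column run. For every column swap, each window of $X$ whose extent contains both pivot rows $r,r'$ logs one entry. The entry names $r$ and $r'$, says whether $P$ changed, and contains the add on $X$ if there is one.

\paragraph{Flushing the logs.}
The entries that a window has logged during one run, since its base was formed, make up a \emph{piece}. A piece begins with a snapshot of $P$ from just before the request that opened it. After each request, every window whose current piece has reached size $g\lambda$ is \emph{flushed}: we compute $Z$ and $Z^{-\T}$, make $Z$ the new base, and clear the log.

One request adds $O(g)$ to the size of a piece, so every piece has size $O(g\lambda)$. A state results from at most $2(h+1)$ runs, so a log has at most that many pieces. It follows that
\begin{equation}\label{eq:query}
\text{a query to a window of scale $g$ takes $\Ot(g\lambda)$ time.}
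\end{equation}

Call an invertible matrix a \emph{gate} if it differs from the identity only in a $2\times2$ diagonal block on two consecutive indices. Flushing relies on the following fact, proved in Appendix~\ref{app:gates}.

\begin{proposition}\label{prop:gates}
Given a $W\times W$ matrix $Z$ with $W\le N$ and gates $\Gamma_1,\ldots,\Gamma_t$, the product $Z\Gamma_1\cdots\Gamma_t$ can be computed in $\Ot(W\lambda^2+t\lambda)$ time.
\end{proposition}

\begin{proposition}\label{prop:flush}
A window of scale $g$ can be flushed in $\Ot(g\lambda^2)$ time.
\end{proposition}
\begin{proof}
We show that the product of each piece is a product of $O(g\lambda)$ gates, up to a permutation matrix on each side. Suppose that the product is $G_1\cdots G_t$, and that we have linear arrangements $\pi_0,\ldots,\pi_t$ of $E$ with the following property. Each $G_j$ acts only on two indices that are neighbors in $\pi_{j-1}$, and $\pi_j$ is either $\pi_{j-1}$ or is obtained by exchanging these two. Let $R_j$ be the permutation matrix whose $w$-th column is the unit vector of the $w$-th index in $\pi_j$. Then
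\[G_1\cdots G_t=R_0\,(R_0^\T G_1R_1)\,(R_1^\T G_2R_2)\cdots(R_{t-1}^\T G_tR_t)\,R_t^\T,\]
and each factor in parentheses is a gate. By symmetry, it suffices to find such arrangements for a piece from a column run.

In a window of $Y$, we use the natural order of $E$. Entries other than stars are of the form $\add(i,i+1)$ or $\swap(i)$, and are gates already. For a star, we move its common index to one end by exchanges, walk it past all other indices, and move it back. Each add of the star is performed when its two indices are neighbors. This takes $O(g)$ gates.

In a window of $X$, we arrange the rows in $E$ by the positions of their pivot columns. The first arrangement is computed from the snapshot of $P$. Column changes alter neither $P$ nor $X$. Consider a column swap with pivot rows $r,r'$. If both lie in $E$, they are neighbors in the arrangement. The add on $X$, if any, involves just these two, and they are exchanged exactly when $P$ changes. The logged entry records this. If at most one of them lies in $E$, neither the arrangement nor $Z$ changes. So each entry gives one gate.

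The inverse transpose of a gate is a gate. We can thus evaluate both products in~\eqref{eq:log} by applying Proposition~\ref{prop:gates} to each of the $O(h)$ pieces. The permutations cost $\Ot(|E|^2)\le\Ot(g\lambda^2)$.
\end{proof}

\subsection{Sums over the catalogue}\label{sec:markers}

A row change needs $v^\T Y$, where $v$ may involve a long interval of the catalogue. The $O(\log N)$ extra unit vectors are handled by queries to the top window of $Y$. An interval is the difference of two prefixes, so it remains to handle a prefix.

The top window of $Y$ represents $Y$ itself, and we let it remember the column order from the time its base was formed. For a token, take the row of that base at the position its column had then. For a set $Q$ of tokens, let $y(Q)$ be the sum of these rows. By~\eqref{eq:log}, the sum of the current rows of $Y$ named by $Q$ is $y(Q)G$. Given $y(Q)$, we obtain it in $\Ot(N\lambda)$ time by pushing $y(Q)$ through the log.

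For each multiple $x$ of $\lambda$ with $0\le x\le L-\lambda$, we keep a \emph{marker}. It stores a snapshot of the catalogue and the vector $y(Q_x)$, where $Q_x$ is the set of the first $x$ tokens of that snapshot. A swap of the tokens at positions $x',x'+1$ is \emph{near} the marker if $x\le x'<x+\lambda$. Once a marker has had $\lambda^2$ near swaps within the current run since it was last set, we \emph{refresh} it, that is, we set it to the current catalogue. All markers are set from scratch initially and whenever the top window of $Y$ is flushed. This is one pass over the catalogue and takes $\Ot(N^2)\le\Ot(N\lambda^2)$ time, within the bound of Proposition~\ref{prop:flush}.

\begin{proposition}\label{prop:prefix}
For any prefix $Q$ of the current catalogue, $y(Q)$ can be computed in $\Ot(N\lambda)$ time. In particular, a refresh takes $\Ot(N\lambda)$ time.
\end{proposition}
\begin{proof}
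Take a marker $x$ within $2\lambda$ of $|Q|$. It has had at most $(h+1)\lambda^2$ near swaps since it was set. So for some $x'\in[x,x+\lambda)$, there have been at most $(h+1)\lambda$ swaps at positions $x',x'+1$. Only these swaps alter the set of the first $x'$ tokens, and each replaces one member. Hence $Q$ and $Q_x$ differ in $O(h\lambda)$ tokens. We find these by comparing the two lists in $\Ot(L)$ time, and add their rows to $y(Q_x)$.
\end{proof}

\subsection{Time complexity of a batch}\label{sec:time}

Step~I takes $\Ot(b)$ time. We account for the remaining work by its cause.
\begin{itemize}
\item Apart from crossings, a row or column swap makes one query at the smallest scale, which costs $\Ot(\lambda)$ by~\eqref{eq:query}. It logs $O(1)$ entries of size $1$ per scale.
\item A crossing at scale $g$ makes two queries, costing $\Ot(g\lambda)$, and logs a star of size $g$. Each factor has at most $2b/\delta=2b(h+1)/g$ crossings at this scale. Over all scales, crossings cost $\Ot(b\lambda)$ and log entries of total size $\Ot(b)$.
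\item A change costs $\Ot(N\lambda)$ by~\eqref{eq:query} and Proposition~\ref{prop:prefix}. It logs $O(1)$ stars per scale, of total size $\Ot(N)$.
\item A refresh follows $\lambda^2$ near swaps made \emph{in this batch}, and each catalogue swap is near at most one marker. Refreshes thus cost $\Ot(N/\lambda)\le\Ot(\lambda)$ per catalogue swap.
\item A flush at scale $g$ follows entries of size $g\lambda$ logged in that window \emph{in this batch}. By Proposition~\ref{prop:flush}, flushes cost $\Ot(\lambda)$ per unit of logged size. The total logged size is $\Ot(b+cN)$.
\end{itemize}
The total is $\Ot((b+cN)\lambda)$. No work is charged to earlier batches, so the bound holds for every state of grade $s+1$. This proves Proposition~\ref{prop:batch}.

\subsection{From batches to single requests}

We measure time in \emph{ticks}. Every request takes one tick, and every change is followed by $4N$ idle ticks, which are processed as part of that request. There are at most $5N^4\le2^h$ ticks in all.

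For each level $s\in\{0,\ldots,h\}$ and each positive multiple $t$ of $2^s$, we compute a state $V_s(t)$ of grade $s$ that reflects the first $t$ ticks. Every $V_s(0)$, including $V_{h+1}(0)$, is the initial state. Put
\[t^*=\max\bigl\{0,\ 2^{s+1}\bigl(\lfloor t/2^{s+1}\rfloor-1\bigr)\bigr\}.\]
The \emph{job} $(s,t)$ takes a snapshot of $V_{s+1}(t^*)$ and applies Proposition~\ref{prop:batch} to the requests in ticks $t^*+1,\ldots,t$. If there are none, it just returns the snapshot. The job runs during ticks $t,\ldots,t+2^s-1$, so each level has one job at a time. Its input is ready when it starts: either $t^*=0$, or $s<h$ and job $(s+1,t^*)$ finished by tick $t^*+2^{s+1}-1<t$.

The batch of job $(s,t)$ spans $t-t^*<2^{s+2}$ ticks. Changes are more than $4N$ ticks apart, so the batch contains $c\le1+2^s/N$ of them. There are two cases.
\begin{itemize}
\item If $c=0$ or $2^s\ge N$, the job takes $\Ot(2^s\lambda)$ time. We spread it evenly over its $2^s$ ticks.
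\item Otherwise the batch spans fewer than $4N$ ticks and contains one change, at some tick $t_0$. We run the job to completion at tick $t$, in $\Ot(N\lambda)$ time. Since $t_0\le t<t_0+2^{s+2}$, this happens while that change is being processed, and for at most four jobs per level.
\end{itemize}
Hence a swap takes $\Ot(\lambda)$ time and a change takes $\Ot(N\lambda)$ time, in the worst case. The state $V_0(t)$ is complete at the end of tick $t$. Its matrix $P$ gives the current pivots, because they depend only on $M$ and not on the factors. Preprocessing consists of one factorization and the construction of the initial state, and takes $\Ot(N^2\lambda)$ time. This proves Theorem~\ref{thm:matrix}, and with it Theorem~\ref{thm:main}.

\section{Conclusion}

The linear and quadratic bounds for updating barcodes can both be lowered by a polynomial factor, for zigzag and for ordinary filtrations. Better rectangular matrix multiplication translates directly into a smaller $\nu$. For example, Uzna\'nski~\cite{Uzn26} proves $\omega(1,k,1)\le1+k+1/(4k)$ for $k\ge1$ in characteristic zero. The same bound over $\Z_2$ (cf.~\cite{ABZ26}) makes every $\nu\in(4-2\sqrt3,1)$ admissible, where $4-2\sqrt3<0.536$.

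We leave three questions open. (i) Can the representative of a given bar be reported in subquadratic time under these updates? Our structure gives fast access to the rows of $Y$, whereas representatives come from its columns. (ii) Our method stops at $\nu=1/2$. Can the sparsity of boundary matrices be used to go lower? (iii) Is there a practical version? Ours relies on fast matrix multiplication and, as described, uses $\Ot(m^{2+\nu})$ space.

\begin{thebibliography}{99}\small

\bibitem{ADVXXZ25} J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou. More asymmetry yields faster matrix multiplication. In \emph{SODA}, 2025. arXiv:2404.16349.

\bibitem{ABZ26} A.~Amanov, M.~van den Berg, and J.~Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.

\bibitem{BS80} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{Journal of Algorithms}, 1(4), 1980.

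\bibitem{BKP26} J.~van den Brand, A.~Karczmarz, and A.~Patel. Dynamic distances without matrix inverse. arXiv:2610.28573, 2026.

\bibitem{BNS19} J.~van den Brand, D.~Nanongkai, and T.~Saranurak. Dynamic matrix inverse: Improved algorithms and matching conditional lower bounds. In \emph{FOCS}, 2019.

\bibitem{CdS10} G.~Carlsson and V.~de Silva. Zigzag persistence. \emph{Foundations of Computational Mathematics}, 10(4), 2010.

\bibitem{CEM06} D.~Cohen-Steiner, H.~Edelsbrunner, and D.~Morozov. Vines and vineyards by updating persistence in linear time. In \emph{SoCG}, 2006.

\bibitem{CGLNR26} J.~Cordes, B.~Giunti, J.~Lazovskis, A.~Nigmetov, and G.~Roek. Remaking left-to-right barcode reductions. arXiv:2612.06099, 2026.

\bibitem{CEHO24} S.~Cultrera di Montesano, H.~Edelsbrunner, M.~Henzinger, and L.~Ost. Dynamically maintaining the persistent homology of time series. In \emph{SODA}, 2024.

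\bibitem{DH21} T.~K. Dey and T.~Hou. Updating barcodes and representatives for zigzag persistence. arXiv:2112.02352, 2021.

\bibitem{DH22} T.~K. Dey and T.~Hou. Fast computation of zigzag persistence. In \emph{ESA}, 2022. arXiv:2204.11080.

\bibitem{DH24} T.~K. Dey and T.~Hou. Computing zigzag vineyard efficiently including expansions and contractions. In \emph{SoCG}, 2024. arXiv:2307.07462.

\bibitem{DHM26} T.~K. Dey, T.~Hou, and D.~Morozov. Updating zigzag representatives efficiently. arXiv:2607.16153, 2026.

\bibitem{DHP23} T.~K. Dey, T.~Hou, and S.~Parsa. Revisiting graph persistence for updates and efficiency. arXiv:2302.12796, 2023.

\bibitem{DSST89} J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan. Making data structures persistent. \emph{Journal of Computer and System Sciences}, 38(1), 1989.

\bibitem{DPS17} J.-G. Dumas, C.~Pernet, and Z.~Sultan. Fast computation of the rank profile matrix and the generalized Bruhat decomposition. \emph{Journal of Symbolic Computation}, 83, 2017.

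\bibitem{GL23} B.~Giunti and J.~Lazovskis. Pruning vineyards: Updating barcodes and representative cycles by removing simplices. arXiv:2312.03925, 2023.

\bibitem{HM85} D.~S. Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{Journal of the ACM}, 32(1), 1985.

\bibitem{LN21} Y.~Luo and B.~J. Nelson. Accelerating iterated persistent homology computations with warm starts. arXiv:2108.05022, 2021.

\bibitem{NSW17} D.~Nanongkai, T.~Saranurak, and C.~Wulff-Nilsen. Dynamic minimum spanning forest with subpolynomial worst-case update time. In \emph{FOCS}, 2017.

\bibitem{OAI26} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, \url{github.com/openai/math}, 2026.

\bibitem{Ove83} M.~H. Overmars. \emph{The Design of Dynamic Data Structures}. Springer, 1983.

\bibitem{PS17} C.~Pernet and A.~Storjohann. Time and space efficient generators for quasiseparable matrices. arXiv:1701.00396, 2017.

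\bibitem{PP21} M.~Piekenbrock and J.~A. Perea. Move schedules: Fast persistence computations in coarse dynamic settings. arXiv:2104.12285, 2021.

\bibitem{San04} P.~Sankowski. Dynamic transitive closure via dynamic matrix inverse. In \emph{FOCS}, 2004.

\bibitem{Uzn26} P.~Uzna\'nski. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494, 2026.

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:gates}}\label{app:gates}

If $W\le\lambda$, we apply the gates one by one in $O(t\lambda)$ time. Otherwise we use a recursive procedure. A call receives an interval $C$ of $\ell>\lambda$ columns and a sequence of $t'$ gates acting within $C$. It multiplies the block $Z_C$ of these columns by the product of the gates.

If $\ell\le3\lambda$, we form the $\ell\times\ell$ product gate by gate in $O(\lambda^2+t'\lambda)$ time. Multiplying $Z_C$ by it takes $O(\lambda^3)=O(\ell\lambda^2)$ time, since $\nu$ is admissible.

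If $\ell>3\lambda$, we cut the sequence into at most $1+t'/(\ell\lambda)$ \emph{chunks} of at most $\ell\lambda$ consecutive gates, and apply the chunks in order. Consider a chunk $\Gamma_1,\ldots,\Gamma_k$. There are $\Omega(\ell)$ ways to split $C$ into two intervals of length at least $\ell/3$, and each gate straddles at most one of these splits. Choose a split straddled by $O(\lambda)$ gates. Let $\Gamma'_j=\Id$ if $\Gamma_j$ straddles it, and $\Gamma'_j=\Gamma_j$ otherwise. Telescoping gives
\[\Gamma_1\cdots\Gamma_k=\Gamma'_1\cdots\Gamma'_k+\sum_{j\text{ straddling}}\Gamma_1\cdots\Gamma_{j-1}\,(\Gamma_j-\Id)\,\Gamma'_{j+1}\cdots\Gamma'_k.\]
Since $\Gamma_j-\Id$ is supported on a $2\times2$ block, the $j$-th summand is determined by two columns of $\Gamma_1\cdots\Gamma_{j-1}$ and two rows of $\Gamma'_{j+1}\cdots\Gamma'_k$. Each of these is found in $O(\ell+k)=O(\ell\lambda)$ time by pushing a unit vector through the gates. In $O(\ell\lambda^2)$ time we thus write the sum as $UU'$, where $U$ has $O(\lambda)$ columns and $U'$ has $O(\lambda)$ rows.

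We compute $(Z_CU)U'$ with $O(\ell/\lambda)$ products of the admissible shape, in $O(\ell\lambda^2)$ time. The matrix $\Gamma'_1\cdots\Gamma'_k$ is block diagonal, so two recursive calls, one on each side of the split, multiply $Z_C$ by it. Both calls have more than $\lambda$ columns. Finally we add $(Z_CU)U'$ to the result, in $O(N\ell)\le O(\ell\lambda^2)$ time.

Excluding recursion, a call therefore takes $O(\ell\lambda^2+t'\lambda)$ time. Its children have total width at most $\ell+t'/\lambda$, and each of its gates goes to at most one child. By induction, the calls at depth $d$ have at most $t$ gates and total width at most $W+dt/\lambda$. They cost $O(W\lambda^2+(d+1)t\lambda)$ together. Widths shrink by a factor of at least $3/2$ at each depth, so the depth is $O(\log W)$ and the total time is $\Ot(W\lambda^2+t\lambda)$. \qed

\end{document}
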